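\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Uniformly distributed multidimensional LS-sequences]{A characterization of the uniformly distributed multidimensional LS-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carbone's LS-sequences are a two-parameter extension of the van der Corput sequences. Aistleitner, Hofer and Ziegler found two arithmetic conditions under which a pair of them is not dense in the unit square. We determine, in every dimension and for all parameters, exactly when a coordinatewise combination of LS-sequences is uniformly distributed. This happens if and only if the pairs $(L_i,S_i)$ are distinct, the numbers $\gcd(L_i,S_i)$ are pairwise coprime, and the fields $\Q(\sqrt{L_i^2+4S_i})$ with $1\le S_i\le L_i$ are distinct. In all other cases the sequence is not dense.
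\end{abstract}

\maketitle

\section{Introduction and statement of results}

A sequence $(x_N)_{N\ge0}$ in $[0,1)^d$ is \emph{uniformly distributed} (u.d.) if the proportion of its first $M$ terms lying in any given box tends to the volume of the box. Equivalently, the measures $M^{-1}\sum_{N<M}\delta_{x_N}$ converge weakly to Lebesgue measure. Such sequences supply the nodes for Quasi-Monte Carlo integration. The classical example is Halton's sequence. Its coordinates are van der Corput sequences, and it is u.d.\ precisely when their bases are pairwise coprime. We prove the corresponding criterion for the LS-sequences of Carbone~\cite{carbone}, which are defined as follows.

\begin{definition}[LS-sequence of partitions]
Let $L\ge1$ and $S\ge0$ be integers with $L+S\ge2$, and let $\beta>0$ solve $L\beta+S\beta^2=1$. Cut $[0,1)$ into $L$ intervals of length $\beta$ followed by $S$ intervals of length $\beta^2$, with left endpoints $c_0<\dots<c_{L+S-1}$. The partition of level $0$ is $\{[0,1)\}$. The partition of level $n+1$ arises from that of level $n$ by cutting every longest interval in these proportions.
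\end{definition}

At level $n$ there are $l_n$ long intervals, of length $\beta^n$, and $Sl_{n-1}$ short ones, of length $\beta^{n+1}$. Here
\[
l_{-1}=0,\qquad l_0=1,\qquad l_{n+1}=Ll_n+Sl_{n-1}.
\]
We write $t_n=l_n+Sl_{n-1}$ for the total number.

\begin{definition}[LS-sequence of points]
The sequence $\xi^N=\xi^N_{L,S}$ is given by $\xi^0=0$ and
\begin{equation}\label{eq:def}
\xi^{t_n+(j-1)l_n+x}=\xi^x+\beta^nc_j\qquad(n\ge0,\ 1\le j<L+S,\ 0\le x<l_n).
\end{equation}
For $\mathcal B=((L_1,S_1),\dots,(L_d,S_d))$, the $d$-dimensional LS-sequence in base $\mathcal B$ is $\xi^N_{\mathcal B}=(\xi^N_{L_1,S_1},\dots,\xi^N_{L_d,S_d})$, $N\ge0$.
\end{definition}

The case $S=0$ gives the van der Corput sequence in base $L$. Carbone~\cite{carbone} showed that every one-dimensional LS-sequence is u.d., and that it has low discrepancy when $S\le L$. Carbone, Iac\`o and Vol\v{c}i\v{c}~\cite{civ} asked which pairs of LS-sequences are u.d., what their discrepancy is, and what happens in higher dimension.

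Aistleitner, Hofer and Ziegler~\cite{ahz} obtained two negative results. Their main theorem says that a pair with $1\le S_i\le L_i$ is not dense if $\beta_1^a/\beta_2^b\in\Q$ for some positive integers $a,b$. They also showed that a pair with $\gcd(L_1,S_1,L_2,S_2)>1$ is not dense. On the positive side, Hofer, Iac\`o and Tichy~\cite{hit} used systems with discrete spectrum to give sufficient conditions for the related $\beta$-adic Halton sequences in certain Pisot bases; see also~\cite{hz}. Their result covers the LS-sequence with parameters $(1,1)$ combined with van der Corput sequences. Discrepancy bounds in that setting are due to Drmota~\cite{drmota} and Thuswaldner~\cite{thus}. We know of no earlier result on the uniform distribution of a pair with $S_1>L_1$ and $S_2>L_2$.

Our main theorem settles the question of uniform distribution for all parameters.

\begin{theorem}\label{th1}
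Let $d\ge2$ and let $\mathcal B=((L_1,S_1),\dots,(L_d,S_d))$ be any base. The following are equivalent.
\begin{enumerate}
\item[(a)] The sequence $\xi_{\mathcal B}^N$ is uniformly distributed.
\item[(b)] The sequence $\xi_{\mathcal B}^N$ is dense in $[0,1]^d$.
\item[(c)] For all $i\ne j$ we have
\begin{enumerate}
\item[(c1)] $(L_i,S_i)\neq(L_j,S_j)$,
\item[(c2)] $\gcd(L_i,S_i,L_j,S_j)=1$,
\item[(c3)] $\Q(\beta_i)\neq\Q(\beta_j)$ whenever $1\le S_i\le L_i$ and $1\le S_j\le L_j$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The two fields in (c3) differ exactly when $(L_i^2+4S_i)(L_j^2+4S_j)$ is not a square. Thus a multiplicative relation between the $\beta_i$ is not the real obstruction. The base $((2,1),(10,7))$ satisfies neither hypothesis of~\cite{ahz}, but its sequence is not dense. Outside the range $1\le S_i\le L_i$ such relations need not do any harm: the base $((1,3),(10,27))$ has $\beta_2=\beta_1^3$, and its sequence is u.d. The sequence in base $((3,1),(5,1))$ is u.d.\ as well, although the experiments in~\cite{civ} suggested otherwise.

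\begin{corollary}
A multidimensional LS-sequence is u.d.\ as soon as all its two-dimensional projections are dense.
\end{corollary}

Each LS-sequence is the orbit of $0$ under a measure-preserving piecewise translation $T_{L,S}$ of $[0,1)$, defined in Section~\ref{sec:towers}. For $L=S=1$ this is the map studied in~\cite{civ2}. Most of the work for Theorem~\ref{th1} goes into the following statement.

\begin{theorem}\label{th2}
If $(L_1,S_1)\ne(L_2,S_2)$, then the continuous parts of the maximal spectral types of $T_{L_1,S_1}$ and $T_{L_2,S_2}$ are mutually singular.
\end{theorem}

Our arguments use compactness and give no rate of convergence, so they do not answer the question in~\cite{civ} about the discrepancy.

Section~\ref{sec:towers} contains auxiliary results on a single LS-sequence. Section~\ref{sec:scales} compares the spectral measures of two sequences at small scales. Both theorems are proved in Section~\ref{sec:proofs}.

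\section{Towers of elementary intervals}\label{sec:towers}

We write $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. The distance from $x$ to $\Z$ is $\|x\|_\T$, and $\|\cdot\|$ is the $L^2$-norm. Put $\theta=1/\beta$ and $\gamma=S\beta$. Then $\theta-\gamma=L$, $\theta\gamma=S$ and
\begin{equation}\label{eq:ln}
l_n=\frac{\theta^{n+1}-(-\gamma)^{n+1}}{\theta+\gamma},\qquad l_n-\theta l_{n-1}=(-\gamma)^n.
\end{equation}
We have $\gamma<1$ if and only if $S\le L$. In particular the algebraic integer $\theta=L+\gamma$ is irrational when $1\le S\le L$. If $\theta$ is irrational, then so is $\theta^r$ for each integer $r\ne0$, since its conjugate $(-\gamma)^r$ has a different modulus.

For $x<t_n$ let $I_x^{(n)}$ be the interval of level $n$ with left endpoint $\xi^x$. By \eqref{eq:def} and induction, it is long exactly when $x<l_n$. Our first lemma is a weak form of the digit expansion in~\cite{ahz}.

\begin{lemma}\label{lem:visit}
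If $k\ge1$ and $\xi^N\in I_x^{(k)}$, then $N-x$ is a finite sum $\sum_{n\ge k-1}d_nl_n$ with integers $0\le d_n\le L+2S$.
\end{lemma}

\begin{proof}
If $N<t_k$, then $N=x$. Otherwise $N=jl_n+Sl_{n-1}+N'$ with $n\ge k$, $1\le j<L+S$ and $0\le N'<l_n$. By \eqref{eq:def} we have $\xi^N\in I^{(n)}_{N'}$, so $\xi^{N'}\in I_x^{(k)}$. Now repeat the argument with $N'$; the value of $n$ decreases at each step.
\end{proof}

For $x<t_n-1$, $x\ne l_n-1$, let $T=T_{L,S}$ translate $I_x^{(n)}$ onto $I_{x+1}^{(n)}$. By \eqref{eq:def}, corresponding pieces of these two intervals have consecutive indices at level $n+1$. So the prescriptions for different $n$ agree. They define $T$ outside a null set, on which we put $T=0$. The map $T$ preserves Lebesgue measure, it is invertible and continuous almost everywhere, and $T\xi^N=\xi^{N+1}$ for all $N$. In the rest of this section we ignore null sets.

Let $B_n=[0,\beta^n)$. For $S\ge1$ and $n\ge1$ let
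\[
B_n'=[L\beta^n,\beta^{n-1})=\bigcup_{0\le j<S}I^{(n)}_{l_n+jl_{n-1}}.
\]
The sets $T^xB_n$ $(0\le x<l_n)$ and $T^xB_n'$ $(0\le x<l_{n-1})$ form two towers which partition $[0,1)$. Hence
\begin{equation}\label{eq:top}
T^{l_n}B_n\cup T^{l_{n-1}}B_n'=B_n\cup B_n'\subset B_{n-1}.
\end{equation}
Let $\F_n$ be the space of functions which are constant on each set of this partition. These spaces increase, and their union is dense in $L^2$, because $\F_{n+1}$ contains the indicators of all intervals of level $n$. It follows from \eqref{eq:top} that
\begin{equation}\label{eq:shift}
F\circ T^r\in\F_{n}\qquad\text{for }F\in\F_{n-1}\text{ and }0\le r\le l_{n-1}.
\end{equation}

Put $Uf=f\circ T^{-1}$. The spectral measure $\sigma_f$ on $\T$ is defined by $\langle U^rf,f\rangle=\int e(rx)\,d\sigma_f(x)$; see~\cite{queffelec} for its standard properties. A trigonometric polynomial $P(x)=\sum p_re(rx)$ acts on $L^2$ as $\sum p_rU^r$, and $\sigma_{Pf}=|P|^2\sigma_f$. The next lemma follows Host's description of the eigenvalues of substitutions~\cite{host86}.

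\begin{lemma}\label{lem:eigen}
The map $T$ is ergodic. If $e(\omega)$ is an eigenvalue of $U$, then $\omega\in\Q(\beta)$, and $\omega$ is rational unless $1\le S\le L$. If $\omega$ is rational, then every prime factor of its denominator divides $\gcd(L,S)$.
\end{lemma}

\begin{proof}
Let $f$ be bounded and invariant, with mean $\alpha_n$ on $B_n$. Its mean is $\alpha_n$ on all long intervals of level $n$, and $\alpha_{n+1}$ on all short ones. Hence $\alpha_n=L\beta\alpha_{n+1}+S\beta^2\alpha_{n+2}$, that is,
\[
\alpha_n-\alpha_{n+1}=-S\beta^2(\alpha_{n+1}-\alpha_{n+2}).
\]
Since $S\beta^2<1$, the bounded sequence $\alpha_n$ is constant, and so is $f$.

Now let $Uf=e(\omega)f$ with $|f|=1$. Let $f_n$ be the conditional expectation of $f$ on the partition of level $n$. The integral of $|f-f_n|$ is the same on all long intervals, so on $B_n$ it is $o(\beta^n)$. A fixed proportion of $B_n$ returns to $B_n$ after $l_n$ steps, namely $B'_{n+1}$ if $S\ge1$ and all of $B_n$ if $S=0$. Therefore $\omega l_n=p_n+\epsilon_n$ with $p_n\in\Z$ and $\epsilon_n\to0$.

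From some index $n_0$ on, both $p_n$ and $\epsilon_n$ satisfy the recurrence of $l_n$. Thus $p_n=Al_{n-n_0}+Bl_{n-n_0-1}$ with $A,B\in\Z$, and $\omega=\lim p_n/l_n\in\Z[\beta]$. This is rational if $S=0$. If $S>L$, both roots $\theta$ and $-\gamma$ have modulus at least $1$. Then $\epsilon_n=0$ for large $n$, and again $\omega\in\Q$.

Finally, a prime $p$ in the denominator of a rational $\omega$ divides $l_n$ for all large $n$. If $p\nmid S$, running the recurrence backwards gives $p\mid l_0$, which is false. So $p\mid S$, and $l_n\equiv L^n\pmod p$ gives $p\mid L$.
\end{proof}

For $S\ge1$ put
\[
u_n=\mathbf 1_{B_n},\qquad v_n=\mathbf 1_{B'_n},\qquad z_n(x)=e(l_nx),\qquad D(z)=1+z+\dots+z^{S-1}.
\]
Each $F\in\F_n$ can be written uniquely as $F=P_nu_n+Q_nv_n$, where $P_n$ and $Q_n$ have frequencies in $[0,l_n)$ and $[0,l_{n-1})$, respectively. By the Cauchy--Schwarz inequality, the moduli of their coefficients have sum $O(\theta^n\|F\|)$. Define
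\[
\Omega_n=(1-z_{n-1})P_n-(1-z_n)Q_n.
\]
The following lemma replaces a matrix recursion by a scalar one. The reason this is possible is the invariant section of the twisted cocycle found by Rajabzadeh and Safaee~\cite{rs}; see also Solomyak~\cite{sol}. These authors use it to prove singularity with respect to Lebesgue measure.

\begin{lemma}\label{lem:omega}
For $F\in\F_n$ we have $(1-z_{n-1})F=\Omega_nu_n$ and $\Omega_{n+1}=-z_nD(z_{n-1})\Omega_n$.
\end{lemma}

\begin{proof}
By \eqref{eq:top} we have $(1-z_n)u_n+(1-z_{n-1})v_n=0$, which gives the first formula. Put $A=1+z_nz_{n-1}^S\sum_{j=0}^{L-2}z_n^j$ and $C=z_nD(z_{n-1})$. Then \eqref{eq:def} yields $u_n=Au_{n+1}+v_{n+1}$ and $v_n=Cu_{n+1}$. Hence $P_{n+1}=AP_n+CQ_n$ and $Q_{n+1}=P_n$. Since also $1-z_{n+1}=A(1-z_n)+C(1-z_{n-1})$, we obtain $\Omega_{n+1}=-C\Omega_n$.
\end{proof}

The first part of the next lemma is an instance of the theorem on two-letter Pisot substitutions~\cite{hs} when $S\geq1$. The second part uses a classical partial rigidity argument.

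\begin{lemma}\label{lem:type}
If $S\le L$, then $T$ has discrete spectrum. If $S>L$ and $h\neq0$, then $\langle U^rh,h\rangle$ does not tend to $0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
For $S=0$ the indicators of the intervals $I_x^{(n)}$ are periodic under $U$. Let $1\le S\le L$ and $F\in\F_k$. Lemma~\ref{lem:omega} gives $\|U^{l_n}F-F\|_{L^1}\ll S^n\beta^n=\gamma^n$. For any $n$, the greedy algorithm writes each $r\ge0$ as $r_0+\sum_{j\ge n}d_jl_j$ with $0\le r_0<l_n$ and $0\le d_j\le L+S$. So $U^rF$ lies within $O(\gamma^n)$ of $U^{r_0}F$ in $L^1$. The orbit of the bounded function $F$ is therefore precompact in $L^2$, and the spectrum is discrete.

Let $S>L$, so that $\theta\ge2$. Suppose that $\|h\|=1$ and $\langle U^rh,h\rangle\to0$. We shall find an integer $H$ and sets $V_n$ with these properties:
\begin{itemize}
\item $|V_n|\to p>1/H$ and $|V_n\triangle TV_n|\to0$;
\item for each $F\in\bigcup_k\F_k$ and all large $n$, we have $F\circ T^{jl_n}=F$ on $V_n$ for $0\le j<H$.
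\end{itemize}
By ergodicity $\mathbf 1_{V_n}\to p$ weakly. Approximating $h$ by such functions $F$, we then reach the contradiction
\[
H=\lim_n\Bigl\|\sum_{j<H}h\circ T^{jl_n}\Bigr\|^2\ge\lim_nH^2\int_{V_n}|h|^2=H^2p.
\]

Suppose first that $L\ge2$ or $\theta<3$, and take $H=2$. The set $B_n\setminus B_{n+1}$ consists of $B'_{n+1}$ and the sets $T^{t_n+(j-1)l_n}B_{n+1}$, $1\le j<L$. So $T^{l_n}$ maps it into $B_n$. The sets $B_{n+1}$ and $T^{l_n}B_{n+1}$ both lie in $B_{n-1}$. By \eqref{eq:top} and induction, $F\circ T^x$ is constant on $B_{n-1}$ for $F\in\F_k$ and $0\le x<l_{n-1}+\dots+l_k$. We may therefore take
\[
V_n=\bigcup_{x<l_n}T^x(B_n\setminus B_{n+1})\cup\bigcup_{x<m_n}T^xB_{n+1},
\]
where $m_n=\min(l_n,\,l_{n-1}+\dots+l_{\lfloor n/2\rfloor})$. This gives
\[
p=\frac{\theta-1+1/(\theta-1)}{2\theta-L}>\frac12.
\]

If $L=1$ and $\theta\ge3$, take $H=4$. The interval $I=I^{(n+1)}_{l_{n+1}}$ satisfies $T^{jl_n}I\subset B_n$ for $0\le j\le S$. So we may take $V_n=\bigcup_{x<(S-2)l_n}T^xI$. Then $p=(S-2)/(2S+\theta)$, which exceeds $1/4$ because $S=\theta(\theta-1)$.
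\end{proof}

\section{Spectral measures at small scales}\label{sec:scales}

In this section we consider two pairs with $S_i>L_i$; in particular $S_i\ge2$. An index $i$ or $(i)$ indicates the pair, and is omitted when only one pair is under discussion.

\begin{definition}[Rescaling]
A rescaling is a sequence of data, each consisting of a centre $\omega\in\R$, a scale $R>0$, levels $n_1,n_2$, and functions $h_i\in L^2$ and $F_i\in\F^{(i)}_{n_i}$. We require that $h_1$ under $T_1$ and $h_2$ under $T_2$ have the same continuous spectral measure $\mu$, and that along the sequence
\[
R\to\infty,\qquad \theta_i^{n_i}\asymp R,\qquad\|h_i\|=O(1),\qquad\|h_i-F_i\|\to0.
\]
\end{definition}

We suppress the index of the sequence. Lift all measures periodically to $\R$, and use the variable $s$ given by $x=\omega+s/R$. After passing to a subsequence, we may assume that $\mu$ converges vaguely to a measure $\nu$ on the $s$-line. The measures $\sigma_{F_i}$ have the same limit.

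Fix one of the two pairs, with $n=n_i$ and $F=F_i$. By Montel's theorem we may also assume that, locally uniformly for complex $s$,
\[
P_n/R\to P,\qquad Q_n/R\to Q,\qquad z_{n+j}\to Z_j\quad(j\ge-1).
\]
Here $P$ and $Q$ are entire, and $Z_j(s)=\zeta_je(\lambda_js)$ with $|\zeta_j|=1$ and $\lambda_j=\lambda_0\theta^j>0$. Moreover $Z_{j+1}=Z_j^LZ_{j-1}^S$. If $\theta$ is an integer, the quotients
\begin{equation}\label{eq:eta}
\eta_j=Z_j/Z_{j-1}^{\theta}=\lim e\bigl((-\gamma)^{n+j}\omega\bigr)
\end{equation}
are constants, by \eqref{eq:ln}.

The Fourier coefficients of the probability measure $\theta^n\sigma_{u_n}$ vanish for $0<|r|<l_n$. The indicator of an arc $I$ has Selberg majorants and minorants of degree less than $l_n$, with integrals $|I|\pm1/l_n$; see~\cite[Chapter 1]{mont}. Thus $\theta^n\sigma_{u_n}(I)$ differs from $|I|$ by at most $1/l_n$. So we may assume that, for each $j\ge0$, the measures $R\theta^{n+j}\sigma_{u_{n+j}}$ converge vaguely to a measure $\kappa_j$ on the $s$-line, and
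\begin{equation}\label{eq:selberg}
\bigl|\kappa_j(I)-|I|\bigr|\le1/\lambda_j\qquad\text{for all bounded intervals }I.
\end{equation}
Put
\[
E=(1-Z_{-1})P-(1-Z_0)Q,\qquad \Pi_j=\prod_{r=-1}^{j-2}D(Z_r),\qquad X_j=\log|\Pi_j|.
\]
Passing to the limit in Lemma~\ref{lem:omega}, we obtain, with $b=\lim R\theta^{-n}>0$,
\begin{equation}\label{eq:key}
|1-Z_{j-1}|^2\,\nu=b\,\theta^{-j}|E\Pi_j|^2\,\kappa_j\qquad(j\ge0).
\end{equation}
This holds for both pairs, with the same measure $\nu$.

We first show how to construct rescalings. For an arc $I$, let $3I$ be the concentric arc of three times its length.

\begin{lemma}\label{lem:zoom}
Suppose we are given sequences of functions $h_1,h_2$, bounded in $L^2$, with the same continuous spectral measure $\mu$. Suppose we also have sequences of functions $F_i\in\F^{(i)}_{m_i}$, arcs $I$ with $|I|\to0$, and integers $R>\max_i l^{(i)}_{m_i}$ tending to infinity, such that
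\[
\sum_i\|h_i-F_i\|^2+\frac{\log R}{R|I|}=o(\mu(I)).
\]
Then there is a rescaling with scales $R$, centres in $3I$, levels $n_i=\min\{n:l^{(i)}_{n-1}\ge R\}$, and $\nu\ne0$.
\end{lemma}

\begin{proof}
Let $K_\omega(x)=R^{-1}\sum_{0\le r<R}e(r(\omega-x))$, so that $R|K_\omega|^2$ is the Fej\'er kernel centred at $\omega$. Let $m(\omega)=\mu([\omega-\frac1{2R},\omega+\frac1{2R}])$. Choose $w$ with $\mathbf 1_I\le w\le\mathbf 1_{3I}$ and Lipschitz constant $1/|I|$, and put $M=\int w\,d\mu\ge\mu(I)$. By Fubini's theorem, both
\[
R\int_\T w(\omega)m(\omega)\,d\omega\qquad\text{and}\qquad R\int_\T w(\omega)\|K_\omega h_1\|^2\,d\omega
\]
equal $M+O(\log R/(R|I|))=(1+o(1))M$. Also $R\int_\T\sum_i\|K_\omega(h_i-F_i)\|^2d\omega\le\epsilon M$ for some positive $\epsilon\to0$. Hence there is eventually an $\omega\in3I$ with
\[
\|K_\omega h_1\|^2+\epsilon^{-1}\sum_i\|K_\omega(h_i-F_i)\|^2<3m(\omega).
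\]
By \eqref{eq:shift}, the functions $K_\omega h_i/\sqrt{m(\omega)}$ and $K_\omega F_i/\sqrt{m(\omega)}$ form a rescaling. It satisfies $\nu([-\frac12,\frac12])\ge4/\pi^2$.
\end{proof}

Next we show that \eqref{eq:key} forces the two products $\Pi^{(1)}$ and $\Pi^{(2)}$ to be close.

\begin{lemma}\label{lem:compare}
If a rescaling has $E^{(1)}\not\equiv0$, then $\nu$ has full support. Moreover there is then a compact interval $J$ of positive length such that
\[
\|X^{(1)}_n-X^{(2)}_m\|_{L^2(J)}=O(\log^2n)\qquad\text{for }\theta_1^n\asymp\theta_2^m,\ n\to\infty.
\]
\end{lemma}

\begin{proof}
Symbols without an index refer to the first pair. Let $J$ be any compact interval free of zeros of $E$. For large $n$, let $m$ be maximal with $\lambda^{(2)}_{m-1}\le\lambda_n/(8S)$. The products $\Pi_n$ and $\Pi_m^{(2)}$ split into $O(n)$ factors $Z_r^{(i)}-w$, where $w^{S_i}=1\ne w$. Call $s\in J$ regular if all these factors have modulus at least $n^{-5}$ at $s$. The other points of $J$ have measure $O(n^{-4})$.

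Let $s$ be regular and $I=[s,s+n^2/\lambda_n]$. Since $\theta(\theta-1)\ge\theta\gamma=S$, the frequencies of the factors of $\Pi_n$ have sum at most
\[
\frac{S-1}{\theta(\theta-1)}\lambda_n\le\Bigl(1-\frac1S\Bigr)\lambda_n.
\]
So $\Pi_n\cdot(1-Z^{(2)}_{m-1})$ has at most $(1-\frac7{8S})n^2+O(n)$ zeros within distance $1/\lambda_n$ of $I$. Remove from $I$ their neighbourhoods of radius $1/(8S\lambda_n)$, and call the rest $I'$. By \eqref{eq:selberg}, each neighbourhood has $\kappa_n$-measure at most $(1+\frac1{4S})/\lambda_n$, whereas $\kappa_n(I)\ge(n^2-1)/\lambda_n$. Hence, for large $n$,
\[
\kappa_n(I')\ge1/\lambda_n,\qquad\text{and also}\qquad\kappa^{(2)}_m(I')\ll n^2/\lambda_n.
\]

A factor with frequency at most $n^{-9}\lambda_n$ varies by $O(n^{-7})$ on $I$. The total contribution of such factors to $X_n$ or $X_m^{(2)}$ therefore varies by $O(1)$ on $I$. There are $O(\log n)$ other factors. They have modulus at most $2$ everywhere and at least $n^{-5}$ at $s$, and those belonging to $\Pi_n$ have modulus $\gg n^{-9}$ on $I'$. Finally, $|1-Z^{(2)}_{m-1}|\gg1$ on $I'$. Applying \eqref{eq:key} to each of the two pairs, we get
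\[
\theta^{-2n}\exp\bigl(2X_n(s)-C\log^2n\bigr)\le\nu(I')\le\theta^{-2n}\exp\bigl(2X^{(2)}_m(s)+C\log^2n\bigr)
\]
with $C$ independent of $n$ and $s$.

As $J$ was arbitrary, the lower bound shows that $\nu$ has full support. Then $E^{(2)}\not\equiv0$ by \eqref{eq:key}. The two bounds together give $X_n-X_m^{(2)}\le C\log^2n$ at regular points. The logarithms of the moduli of the factors are uniformly bounded in $L^4(J)$. So $X_n$ and $X_m^{(2)}$ are $O(n)$ in $L^4(J)$, and by H\"older's inequality they are $O(1)$ in $L^2$ of the irregular set. Thus the positive part of $X_n-X_m^{(2)}$ is $O(\log^2n)$ in $L^2(J)$. A bounded change of $m$ adds only $O(1)$. To finish, choose $J$ free of zeros of $E^{(1)}E^{(2)}$ and exchange the roles of the pairs.
\end{proof}

It remains to find a rescaling to which Lemma~\ref{lem:compare} applies.

\begin{lemma}\label{lem:exist}
Suppose that some continuous probability measure is a spectral measure for both $T_1$ and $T_2$. Then there is a rescaling with $E^{(1)}\not\equiv0$. If $\theta_1$ is an integer, it can be chosen with the following further property. There is a number $\eta^*$, not a root of unity, each neighbourhood of which contains $\eta_j^{(1)}$ for a set of $j$ of positive lower density.
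\end{lemma}

\begin{proof}
Again symbols without an index refer to the first pair. If $E\equiv0$, then by \eqref{eq:key} the measure $\nu$ is carried by the discrete set where $Z_{-1}=Z_0=1$. In particular,
\begin{equation}\label{eq:auto}
\theta\in\Z,\quad\eta_0\ne1,\quad\nu\neq0\qquad\Longrightarrow\qquad E\not\equiv0.
\end{equation}

\emph{Step 1.} Fix $h_1,h_2$ with the given spectral measure, and an irrational point $\omega^*$ of its support. Choose arcs $I$ centred at $\omega^*$ and shrinking to it, then $F_i$ close enough to $h_i$, and then $R$ large enough. Lemma~\ref{lem:zoom} gives a rescaling with $\nu\neq0$ and $\omega\to\omega^*$. If $\gamma=1$, then $\theta\in\Z$ and $\eta_j=e(\pm\omega^*)$ with alternating signs. In this case we are done by \eqref{eq:auto}. From now on let $\gamma>1$.

\emph{Step 2.} Suppose that the rescaling just found has $E\equiv0$. We shall modify it. The measure $\nu$ has an atom at some $s_0$ with $Z_{-1}(s_0)=Z_0(s_0)=1$. The inequality
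\[
\sigma_F\le2|P_n|^2\sigma_{u_n}+2S^2|Q_n|^2\sigma_{u_{n+1}}
\]
shows that $\nu$ is at most a constant times $|P|^2\kappa_0+|Q|^2\kappa_1$. So $P$ and $Q$ do not both vanish at $s_0$. Now $E'(s_0)=0$ gives $P(s_0)=\theta Q(s_0)\ne0$.

At $x=\omega+s_0/R$ both $l_{n-1}x$ and $l_nx$ are $o(1)$ modulo $1$. Since $l_n+\gamma l_{n-1}\asymp R$, we can move $x$ by $o(1/R)$ so that $l_{n-1}x\equiv\epsilon$ and $l_nx\equiv-\gamma\epsilon$ modulo $1$, with $\epsilon\to0$. The recurrence then gives
\[
z_{n-1+r}(x)=e\bigl((-\gamma)^r\epsilon\bigr)\qquad(r\ge0).
\]

We claim that eventually $\epsilon\ne0$. If $\epsilon=0$, then by \eqref{eq:top} the function
\[
\varphi=\sum_{r<l_n}e(-rx)U^ru_n+\sum_{r<l_{n-1}}e(-rx)U^rv_n
\]
is an eigenfunction of modulus one, so $\langle h_1,\varphi\rangle=0$. But
\[
\langle F,\varphi\rangle=\beta^n\bigl(P_n(x)+\gamma Q_n(x)\bigr)\to b(\theta+\gamma)Q(s_0)\ne0.
\]
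Since $\|h_1-F\|\to0$, the claim follows.

By the definition of $\Omega_n$,
\[
\Omega_n(x)=-2\pi i\epsilon R\bigl((\theta+\gamma)Q(s_0)+o(1)\bigr).
\]
Let $j$ be maximal with $\gamma^j|\epsilon|\le1/(2S)$. From $|D(e(y))|\ge S(1-2S^2y^2)$ and Lemma~\ref{lem:omega} we obtain
\[
|\Omega_{n+j}(x)|\gg|\epsilon|RS^j=\gamma^j|\epsilon|\,R\theta^j\gg R\theta^j.
\]
Keep the functions $h_i,F_i$, take $x$ as centre, $R\theta^j$ as scale and $n+j$ as first level, and raise the second level accordingly. The new rescaling has $E(0)\ne0$. This proves the lemma if $\theta$ is irrational.

\emph{Step 3.} Let $\theta$ and $\gamma\ge2$ be integers. Start from a rescaling with $E\not\equiv0$. By Lemma~\ref{lem:compare}, its measure $\nu$ has full support. Fix $y$ such that $((-\gamma)^jy)_{j\ge0}$ is u.d.\ modulo $1$; almost every $y$ will do. Choose $N$ with $\gamma^N\asymp R$. Along a subsequence, $e((-\gamma)^N(\omega+s/R))$ converges to a nonconstant exponential function of $s$. This limit takes the value $e(y)$ at some point $s_0$.

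Let $I$ be the arc given by $|s-s_0|\le\delta$, and let $R'=l_{N-1}\asymp R^{\log\theta/\log\gamma}$. For fixed $\delta$ we have $\liminf\mu(I)>0$, and $\log R'/(R'|I|)\to0$ because $\theta>\gamma$. So Lemma~\ref{lem:zoom} applies with the scales $R'$ if $\delta\to0$ slowly enough. The resulting rescaling has first level $N$ and $\nu\ne0$. By \eqref{eq:eta} it has $\eta_j=e((-\gamma)^jy)$. Thus $E\not\equiv0$ by \eqref{eq:auto}, and any $\eta^*$ of modulus one which is not a root of unity will do.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th2}]
Suppose the continuous parts are not mutually singular. Then $S_i>L_i$ by Lemma~\ref{lem:type}, and the hypothesis of Lemma~\ref{lem:exist} holds. Number the pairs so that $\theta_1\le\theta_2$. Take the rescaling from Lemma~\ref{lem:exist} and the interval $J$ from Lemma~\ref{lem:compare}. We compare the Fourier coefficients of $X_n^{(1)}$ and $X_m^{(2)}$ in order to show that the pairs are equal.

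In $L^2$ of the unit circle,
\[
2\log|D(z)|=\sum_{p\ne0}a(|p|)z^p,\qquad a(p)=\begin{cases}1/p,&S\nmid p,\\(1-S)/p,&S\mid p.\end{cases}
\]
Note that $a(1)=1$, that $0<|a(p)|<1$ for $p>1$, and that the function $a$ determines $S$. Fix a smooth function $\phi$ supported in $J$ with integral $1$. For $y\ge1$ put
\[
g_r(y)=2\int\phi(s)\log|D(Z_r(s))|\,e(-ys)\,ds=\sum_{p\ne0}a(|p|)\zeta_r^p\,\widehat\phi(y-p\lambda_r).
\]
Since $|a(p)|\le S/p$ and $\widehat\phi$ decays rapidly,
\begin{equation}\label{eq:dom}
g_r(y)\ll\min(\lambda_r/y,\ y/\lambda_r).
\end{equation}
Let $G_i=\sum_{r\ge-1}g_r^{(i)}$, and fix an integer $q\ge1$. Apply Bessel's inequality for the separated frequencies $q\lambda_k^{(1)}$ to $\phi\cdot(X_n^{(1)}-X_m^{(2)})$, and bound the omitted terms of $G_i$ by \eqref{eq:dom}. Lemma~\ref{lem:compare} then gives
\[
\sum_{k\le n}\bigl|(G_1-G_2)(q\lambda_k^{(1)})\bigr|^2=O(\log^4n).
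\]
So $(G_1-G_2)(q\lambda_k^{(1)})\to0$ along a set of $k$ of density one.

Choose $k'=k'(k)$ such that $\rho_k=\lambda^{(2)}_{k'}/\lambda^{(1)}_k\in(\theta_2^{-1},1]$. For fixed integers $p,q\ge1$, $r\in\Z$ and $j\in\{0,1\}$, consider
\begin{equation}\label{eq:gap}
q\lambda^{(1)}_{k+j}-p\lambda^{(2)}_{k'+r}=\lambda_k^{(1)}\bigl(q\theta_1^j-p\rho_k\theta_2^r\bigr).
\end{equation}
If $\log\theta_1/\log\theta_2$ is rational, then $\rho_k$ takes finitely many values. Otherwise $\log\rho_k$ is uniformly distributed in an interval, and \eqref{eq:gap} tends to infinity in modulus along a set of density one. By a diagonal argument we find a sequence of $k\to\infty$ along which:
\begin{itemize}
\item $(G_1-G_2)(q\lambda^{(1)}_{k+j})\to0$ for all $q\ge1$ and $j\in\{0,1\}$;
\item either $\rho_k$ is a constant $\rho$, or all expressions \eqref{eq:gap} tend to infinity in modulus;
\item $\zeta^{(1)}_{k+r}\to\alpha_r$ and $\zeta^{(2)}_{k'+r}\to\tilde\alpha_r$ for all $r\in\Z$;
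\item $\eta^{(1)}_k\to\eta^*$, if $\theta_1$ is an integer.
\end{itemize}
By \eqref{eq:dom} and dominated convergence, for all $q\geq 1$ and $j\in\{0,1\}$,
\begin{equation}\label{eq:coef}
\sum_{p\theta_1^r=q\theta_1^j}a_1(p)\,\alpha_r^p=\sum_{p\rho\theta_2^r=q\theta_1^j}a_2(p)\,\tilde\alpha_r^p.
\end{equation}
The sums run over $p\ge1$ and $r\in\Z$, and they converge absolutely. If all expressions \eqref{eq:gap} tend to infinity, the right side is $0$. We include this case by letting $\rho$ be any positive transcendental number.

For $r\in\Z$ put $Y_r(s)=\alpha_re(\theta_1^rs)$ and $\tilde Y_r(s)=\tilde\alpha_re(\rho\theta_2^rs)$. Call two such functions \emph{related} if a positive power of one equals a positive power of the other. This is an equivalence relation.

Within each of the two families, either all members are related or no two are. Indeed, if $\theta$ is irrational, the frequencies of distinct members have irrational ratio. If $\theta$ is an integer, the constants $\chi_r=Y_r/Y_{r-1}^\theta$ satisfy $\chi_{r+1}=\chi_r^{-\gamma}$, and so $Y_{r+t}/Y_r^{\theta^t}=\chi_{r+1}^{l_{t-1}}$ for $t\ge1$. Two distinct members are therefore related exactly when $\chi_0$ is a root of unity. In the first family $\chi_0=\eta^*$ in the integer case. So in every case no two of the $Y_r$ are related.

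We now isolate one term in \eqref{eq:coef}. Fix $q$ and $j$. Only finitely many primes occur in the denominators of those numbers $q\theta_1^{j-r}$ and $q\theta_1^j/(\rho\theta_2^r)$, $r\in\Z$, which are rational. Let $M$ be a multiple of these primes and of $S_1S_2$. Replace $q$ by $qt$, where $t=1+M\ell$ and $\ell\ge0$. The summation indices $(p,r)$ then become exactly the pairs $(pt,r)$, and $a_i(pt)=a_i(p)/t$. Multiply the resulting identity by $t\alpha_j^{-qM\ell}$ and take the mean value over $\ell$. On the left, only terms with $Y_r^{pM}=Y_j^{qM}$ survive, so only $(p,r)=(q,j)$. Hence
\begin{equation}\label{eq:single}
a_1(q)\,\alpha_j^q=\sum_{(p,r):\ \tilde Y_r^{pM}=Y_j^{qM}}a_2(p)\,\tilde\alpha_r^p.
\end{equation}

The left side is nonzero, so $Y_j$ is related to some $\tilde Y_{r_j}$, for $j=0,1$. Since $Y_0$ and $Y_1$ are unrelated, no two of the $\tilde Y_r$ are related. For each $q$ the sum in \eqref{eq:single} therefore has exactly one term, and it has $r=r_j$.

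For $q=1$ we get $|a_2(p)|=1$, so $p=1$. Consequently $\theta_1^j=\rho\theta_2^{r_j}$ and $\alpha_j=\tilde\alpha_{r_j}$. For general $q$, equation \eqref{eq:single} now reads $a_1(q)=a_2(q)$, whence $S_1=S_2$. Moreover $\theta_1=\theta_2^{r_1-r_0}$ and $1<\theta_1\le\theta_2$ imply $\theta_1=\theta_2$. Since $L=\theta-S/\theta$, also $L_1=L_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Clearly (a) implies (b).

\emph{Proof that (b) implies (c).} Projections of dense sequences are dense, so we may take $d=2$. If (c1) fails, the sequence lies on the diagonal. If (c2) or (c3) fails, there is an $\omega\notin\Z$ with
\[
\sum_n\|\omega l_n^{(i)}\|_\T<\infty\qquad(i=1,2).
\]
For (c2), take $\omega=1/p$ with a prime $p$ dividing all four parameters. For (c3), the groups $\Z+\Z\theta_i$ are lattices in the same quadratic field. They have a common irrational element, which works by \eqref{eq:ln}, since $\gamma_i<1$.

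Suppose that $\xi^N_{\mathcal B}$ lies in the box $I_0^{(k)}\times I_1^{(k)}$, whose factors come from the first and the second partition, respectively. By Lemma~\ref{lem:visit},
\[
\|\omega\|_\T\le\|\omega N\|_\T+\|\omega(N-1)\|_\T\le\sum_{i=1,2}(L_i+2S_i)\sum_{n\ge k-1}\|\omega l_n^{(i)}\|_\T.
\]
This is false for large $k$. The box then contains no point of the sequence.

\emph{Proof that (c) implies (a).} Let $\varrho$ be a weak limit point of the measures $M^{-1}\sum_{N<M}\delta_{\xi_{\mathcal B}^N}$. By Carbone's theorem its one-dimensional marginals are Lebesgue measure. Hence $T_1\times\dots\times T_d$ is continuous $\varrho$-almost everywhere. As this map sends each term of the sequence to the next, it preserves $\varrho$. Thus $\varrho$ is a joining of $T_1,\dots,T_d$. We show by induction on $d$ that, under (c), every joining is the product measure.

The case $d=1$ is trivial, so let $d\geq2$. By the induction hypothesis any $d-1$ coordinates are independent under $\varrho$. The multilinear form
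\[
\Lambda(f_1,\dots,f_d)=\int f_1\otimes\dots\otimes f_d\,d\varrho
\]
is therefore bounded by $\prod\|f_i\|$. It suffices to show that it vanishes when all $f_i$ have mean zero. We may assume that each $f_i$ is either a nonconstant eigenfunction or has continuous spectral measure. Write $\sigma_i=\sigma_{f_i}$, and suppose that $\Lambda(f_1,\dots,f_d)\ne0$.

For each $i$, invariance shows that $\Lambda(U_1^{r_1}f_1,\dots,U_d^{r_d}f_d)$ is the inner product of $\bigotimes_{j\ne i}U_j^{r_j-r_i}f_j$ with a fixed vector in $L^2([0,1)^{d-1})$. This vector is the conditional expectation of $\bar f_i$ given the other coordinates. By the spectral theorem and the uniqueness of Fourier transforms, there is a single complex measure $\tau\neq0$ on $\{x\in\T^d:x_1+\dots+x_d=0\}$ such that
\[
\Lambda(U_1^{r_1}f_1,\dots,U_d^{r_d}f_d)=\int e(r_1x_1+\dots+r_dx_d)\,d\tau,
\]
and such that
\begin{itemize}
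\item[$(*)$] for every $i$, the image of $|\tau|$ under deletion of $x_i$ is absolutely continuous with respect to $\bigotimes_{j\ne i}\sigma_j$.
\end{itemize}
We distinguish three cases.

\emph{Case 1: all $f_i$ are eigenfunctions.} Their eigenvalues $e(\omega_i)$ satisfy $\sum\omega_i\in\Z$. Square roots of distinct squarefree positive integers are linearly independent over $\Q$. So Lemma~\ref{lem:eigen} and (c3) show that all $\omega_i$ are rational. By the same lemma and (c2), their denominators are pairwise coprime. Thus all $\omega_i$ are integers, which contradicts ergodicity.

\emph{Case 2: both kinds of functions occur.} Say $f_1$ has eigenvalue $e(\omega)$ and $\sigma_2$ is continuous. By $(*)$ with $i=2$, the measure $\tau$ is carried by the set $x_1=\omega$, that is, by $x_2+\dots+x_d=-\omega$. By $(*)$ with $i=1$, this set is $|\tau|$-null. So $\tau=0$, a contradiction.

\emph{Case 3: all $\sigma_i$ are continuous.} Then $S_i>L_i$ for all $i$, by Lemma~\ref{lem:type}. If $d=2$, the first marginal of $|\tau|$ is absolutely continuous with respect to both $\sigma_{f_1}$ and $\sigma_{\bar f_2}$. This contradicts (c1) and Theorem~\ref{th2}.

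For $d\ge3$ we use the idea of Host's theorem on pairwise independent joinings~\cite{host91}. A weak form is enough here, and we include its proof. Suppose that a sequence of characters $e(r_k\,\cdot)$ converges weak-$*$ to $\psi_i$ in $L^\infty(\sigma_i)$ for every $i$. By $(*)$ we can pass to the limit in $e(-r_kx_i)=\prod_{j\ne i}e(r_kx_j)$. This gives
\[
\overline{\psi_i(x_i)}=\prod_{j\ne i}\psi_j(x_j)\qquad|\tau|\text{-almost everywhere}.
\]
All the moduli $|\psi_i(x_i)|$ are at most $1$, so they are equal. Since $d\ge3$, their common value is $0$ or $1$.

The projection of $|\tau|$ to $(x_1,x_2)$ is equivalent to the restriction of $\sigma_1\otimes\sigma_2$ to a set $\Gamma$ of positive measure. This set fills more than half of some measurable rectangle. Hence there are sets $A,B$ with $\sigma_1(A)>0$ and
\[
\sigma_2\{x_2\in B:(x_1,x_2)\in\Gamma\}>\tfrac12\sigma_2(B)\qquad\text{for all }x_1\in A.
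\]
These sets do not depend on the sequence $r_k$. For almost every $x_1\in A$, the number $|\psi_1(x_1)|$ is the value which $|\psi_2|$ takes on more than half of $B$. So $|\psi_1|$ is almost everywhere constant on $A$.

Let $\mu$ be the normalized restriction of $\sigma_1$ to $A$. Passing to subsequences, we conclude that every weak limit of characters in $L^2(\mu)$ is either $0$ or of modulus one. In the latter case the convergence is in norm.

Let $G$ be the norm closure of the characters in $L^2(\mu)$. It is a topological group under multiplication. Its neighbourhood $\{\psi:\|\psi-1\|\le1\}$ of the identity is compact, because weak limits from this set satisfy $\operatorname{Re}\int\psi\,d\mu\ge\frac12$ and hence are norm limits. A locally compact abelian group with a dense cyclic subgroup is compact or discrete~\cite[Section 2.3]{rudin}.

The measure $\mu$ is a spectral measure of $T_1$, so by Lemma~\ref{lem:type} its Fourier coefficients do not tend to $0$. Some sequence of distinct characters thus has a nonzero weak limit, and therefore a norm limit. So $G$ is not discrete, and must be compact. Then the set of $r$ with $\|e(r\,\cdot)-1\|<1$ has bounded gaps, and $|\widehat\mu(r)|>\frac12$ on this set. Since $\mu$ is continuous, this contradicts Wiener's lemma.

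All three cases are impossible. Hence $\varrho$ is Lebesgue measure, and $\xi^N_{\mathcal B}$ is uniformly distributed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahz} C.~Aistleitner, M.~Hofer and V.~Ziegler, \emph{On the uniform distribution modulo 1 of multidimensional LS-sequences}, Ann. Mat. Pura Appl. 193 (2014); arXiv:1211.3470.

\bibitem{carbone} I.~Carbone, \emph{Discrepancy of LS-sequences of partitions and points}, Ann. Mat. Pura Appl. 191 (2012), 819--844.

\bibitem{civ} I.~Carbone, M.~R.~Iac\`o and A.~Vol\v{c}i\v{c}, \emph{LS-sequences of points in the unit square}, arXiv:1211.2941.

\bibitem{civ2} I.~Carbone, M.~R.~Iac\`o and A.~Vol\v{c}i\v{c}, \emph{A dynamical system approach to the Kakutani--Fibonacci sequence}, Ergodic Theory Dynam. Systems 34 (2014).

\bibitem{drmota} M.~Drmota, \emph{The discrepancy of generalized van-der-Corput--Halton sequences}, Indag. Math. 26 (2015).

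\bibitem{hit} M.~Hofer, M.~R.~Iac\`o and R.~Tichy, \emph{Ergodic properties of $\beta$-adic Halton sequences}, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1304.2644.

\bibitem{hz} M.~Hofer and V.~Ziegler, \emph{On corner avoidance of $\beta$-adic Halton sequences}, arXiv:1403.7881.

\bibitem{hs} M.~Hollander and B.~Solomyak, \emph{Two-symbol Pisot substitutions have pure discrete spectrum}, Ergodic Theory Dynam. Systems 23 (2003), 533--540.

\bibitem{host86} B.~Host, \emph{Valeurs propres des syst\`emes dynamiques d\'efinis par des substitutions de longueur variable}, Ergodic Theory Dynam. Systems 6 (1986), 529--540.

\bibitem{host91} B.~Host, \emph{Mixing of all orders and pairwise independent joinings of systems with singular spectrum}, Israel J. Math. 76 (1991), 289--298.

\bibitem{mont} H.~L.~Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, CBMS 84, Amer. Math. Soc., 1994.

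\bibitem{queffelec} M.~Queff\'elec, \emph{Substitution Dynamical Systems -- Spectral Analysis}, 2nd ed., Lecture Notes in Math. 1294, Springer, 2010.

\bibitem{rs} H.~Rajabzadeh and P.~Safaee, \emph{Twisted cocycle for interval exchange transformations: Invariant structures and Lyapunov spectrum}, arXiv:2501.16824.

\bibitem{rudin} W.~Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

\bibitem{sol} B.~Solomyak, \emph{On the Lyapunov spectrum of the twisted cocycle for substitutions}, arXiv:2502.14308.

\bibitem{thus} J.~M.~Thuswaldner, \emph{Discrepancy bounds for $\beta$-adic Halton sequences}, arXiv:1610.05107.

\end{thebibliography}

\end{document}
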